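\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Global convergence of the safeguarded Jacobi--Davidson method for linear and nonlinear eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convergence theory of Rayleigh--Ritz type methods for a nonlinear eigenvalue problem (NEP) assumes that the projection subspaces approach an eigenvector. We prove that the Jacobi--Davidson method produces such subspaces, without any symmetry, simplicity or separation hypothesis, once its extraction minimizes the backward error or is safeguarded by a search along two complex rays. The correction equations may be solved to any fixed relative accuracy $\eta<1$, and the method may be restarted at every step. For every matrix polynomial and every starting pair, the backward error after $k$ steps is $O(k^{-1/2})$, with a constant independent of the dimension. For a general analytic NEP the same rate holds in a prescribed region, provided that the initial error is smaller than the errors on its boundary. The convergence is linear at semisimple eigenvalues, and for a diagonalizable matrix its factor depends only on $\eta$ and the eigenvector condition number. An expansion by $m$ vectors gives order $(m+1)/\nu$ at eigenvalues of ascent $\nu\le m$. With deflation, the method computes a minimal invariant pair of any prescribed order of a matrix polynomial with small backward error. Examples show that the safeguard cannot be omitted and that the one-step estimates are sharp.
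\end{abstract}

\section{Introduction}

Let $T(\cdot)$ be an $n\times n$ matrix-valued function, analytic on an open set $\Omega\subseteq\C$, and consider the nonlinear eigenvalue problem (NEP)
\begin{equation}\label{nep}
T(\lambda)x=0,\quad x\neq0,\qquad T(\lambda)=\sum_{i=0}^{d}f_i(\lambda)A_i .
\end{equation}
We write $\|\cdot\|$ for the 2-norm and $\A=(A_0,\ldots,A_d)$. An isolated eigenvalue is a pole of $T(\lambda)^{-1}$. The order of the pole is its \emph{ascent}, and the eigenvalue is semisimple if its ascent is one. See \cite{GT} for background.

A projection method for a large problem \eqref{nep} alternates between two tasks. It \emph{extracts} an approximate eigenpair $(\mu,x)$ from a subspace $\W$, and it \emph{expands} $\W$. Jia and Zheng \cite{JZ} analyze the first task for the Rayleigh--Ritz method and the refined Rayleigh--Ritz method \cite{Jia}. Shao \cite{Shao} shows that these methods need an assumption on the projected problem and removes it by randomization, and Jia and Liu \cite{JL} treat invariant pairs. All these results take as given that the deviation
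\[
\varepsilon=\sin\angle(x_*,\W)
\]
of an eigenvector $x_*$, or its analogue for an invariant pair, tends to zero. Whether an actual method achieves this depends on the second task. The standard expansion is an approximate Newton step, which gives the Jacobi--Davidson method \cite{SV,SBFV,BV,Eff}. This paper proves global convergence for that expansion.

We first describe the method. Let $\Phi(\cdot)$ be an analytic $N\times n$ matrix-valued function on $\Omega$, and measure the quality of a pair by
\begin{equation}\label{beta}
\beta(\mu,x)=\frac{\|T(\mu)x\|}{\|\Phi(\mu)x\|}.
\end{equation}
Throughout the paper we require that, for all $\mu\in\Omega$ and $x\ne0$,
\begin{equation}\label{rank}
\Phi(\mu)\quad\text{and}\quad
\begin{pmatrix}T'(\mu)x&T(\mu)\\ \Phi'(\mu)x&\Phi(\mu)\end{pmatrix}
\quad\text{have full column rank.}
\end{equation}
This restricts the choice of $\Phi$, but not the problem. It holds for every $T$ if $\Phi=\varphi\otimes I$, where the vectors $\varphi(\mu)$ and $\varphi'(\mu)$ are linearly independent; an example is $\varphi(\lambda)=(1,\lambda)^T$. For $\varphi=(f_0,\ldots,f_d)^T$ we have $T=\A\Phi$, so $\beta$ is the \emph{backward error}, the norm of the smallest change in $\A$ that makes $(\mu,x)$ an eigenpair. For $T(\lambda)=A-\lambda I$, condition \eqref{rank} also holds with $\Phi=I$, and then $\beta$ is the usual residual norm.

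\begin{definition}\label{def:corr}
Let $\|x\|=1$, $r=T(\mu)x\neq0$ and $v=\Phi(\mu)x$. For $(\delta,t)\in\C\times\C^n$ put
\begin{equation}\label{pq}
p=T(\mu)t+\delta T'(\mu)x,\qquad q=\Phi(\mu)t+\delta\Phi'(\mu)x .
\end{equation}
For $0\le\eta<1$, we call $(\delta,t)\neq0$ an \emph{$\eta$-correction} of $(\mu,x)$ if
\begin{equation}\label{corr}
v^Hq=0,\qquad |r^Hp|\ge\sqrt{1-\eta^2}\,\|r\|\|p\|.
\end{equation}
It is \emph{normalized} if
\begin{equation}\label{normal}
r^Hp\le0,\qquad \frac{\|p\|^2}{\|r\|^2}+\frac{\|q\|^2}{\|v\|^2}=1 .
\end{equation}
\end{definition}

By \eqref{rank}, every $\eta$-correction has a normalized complex multiple. Lemma~\ref{lem:corr} will show that solving the Jacobi--Davidson correction equation to relative residual $\eta$, by any solver and with any preconditioner, gives an $\eta$-correction. Algorithm~\ref{alg:jd} states the method. Here $\D\subseteq\Omega$ is an open set in which eigenvalues are wanted, and $\beta_k=\beta(\mu_k,x_k)$.

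\begin{algorithm}[ht]
\caption{The safeguarded Jacobi--Davidson method}\label{alg:jd}
Given $\mu_0\in\D$, a unit vector $x_0$ and $0\le\eta<1$, do for $k=0,1,\ldots$ while $\beta_k>0$:
\begin{enumerate}
\item Compute a normalized $\eta$-correction $(\delta,t)$ of $(\mu_k,x_k)$.
\item Choose a subspace $\W_{k+1}$ that contains $x_k$ and $t$.
\item Find the first $\sigma\in\{1,\frac12,\frac14,\ldots\}$ for which one of $h=\sigma e^{\pm \mathrm{i}\pi/4}$ gives $\mu_k+h\delta\in\D$, $x_k+ht\ne0$ and
\begin{equation}\label{test}
\beta(\mu_k+h\delta,x_k+ht)^2\le\Bigl(1-\frac{\sigma^2}{4}\Bigr)\beta_k^2 .
\end{equation}
\item Extract $\mu_{k+1}\in\D$ and a unit vector $x_{k+1}\in\W_{k+1}$ with $\beta_{k+1}\le\beta(\mu_k+h\delta,x_k+ht)$.
\end{enumerate}
\end{algorithm}

Step 2 covers the unrestarted method $\W_{k+1}=\W_k+\spn\{t\}$ and every restart that keeps $x_k$. Step 3 needs the vectors $A_ix_k$ and $A_it$ but no further linear solve. If $\Phi=\varphi\otimes I$, the minimizer of $\beta(\mu,\cdot)$ over $\W_{k+1}$ is the refined Ritz vector for $\mu$. In step 4 one may therefore compute the refined Ritz pair of \cite{JZ}, keep it if it is good enough, and otherwise replace the Ritz value by $\mu_k+h\delta$. One may also minimize $\beta$ over both arguments. We call this the \emph{minimal extraction}; it makes step 3 unnecessary.

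Global convergence of the Jacobi--Davidson method is known for symmetric matrices, where Aishima \cite{Aishima} exploits the monotonicity of extreme Ritz values. For non-Hermitian and nonlinear problems, the convergence theorems we know of are local \cite{SBFV,SX1,SX2,GPS}, as is the recent theory of iterated contour integral methods \cite{KLRSS}. Several obstacles are known. The Rayleigh quotient iteration can fail on open sets for nonsymmetric matrices \cite{BS}. The correction equation may have no solution, and its solution may fail to expand the subspace \cite{WP}. The usual globalization of inexact Newton methods \cite{EW} gives convergence only if the Jacobian is nonsingular at a limit point. For dense matrices, Banks, Garza-Vargas and Srivastava \cite{BGS} obtain a globally convergent QR algorithm, with shifts whose degree grows with the eigenvector condition number.

The results closest to our argument concern the residual of the standard eigenvalue problem. Burke, Lewis and Overton \cite{BLO} prove that $\sigma_{\min}(A-\lambda I)$ has no local minima off the spectrum. Shen \cite{Shen} proves that $\|Ax-(x^HAx)x\|$ has no positive local minima on the unit sphere. His descent direction at a critical point is a null vector of the projected operator, with a suitably rotated phase. For scalar polynomials, complex steps go back to the d'Alembert--Argand proof of the fundamental theorem of algebra and underlie Kalantari's robust Newton method \cite{Kal}. Our key result, Theorem~\ref{thm:descent}, is that \emph{every} inexact correction of \emph{every} pair gives a quantified decrease, for any analytic $T$ and however singular the Jacobian is.

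From this we will prove that, for every matrix polynomial of degree $d$ and every starting pair,
\begin{equation}\label{main}
\beta_k\le\frac{C_d\|\A\|}{\sqrt{(1-\eta^2)k}},\qquad k\ge1,
\end{equation}
where $C_d$ depends only on $d$. A general analytic $T$ may have no eigenvalue, so some condition is needed. We will show that the method converges unless $\mu_k$ leaves every compact subset of $\D$, and that a single explicit inequality on the starting pair excludes this. The hypothesis $\varepsilon\to0$ then becomes a conclusion. We will also establish linear and superlinear rates, including at multiple and defective eigenvalues. Finally, Jia and Zheng \cite[section 6]{JZ} ask for a convergence theory of Jacobi--Davidson methods that build an invariant pair by deflation. We will give such a method, and a global theory, for matrix polynomials. All results refer to exact complex arithmetic and count outer iterations.

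Section~\ref{sec:descent} proves the descent property, and section~\ref{sec:global} derives global convergence from it. Section~\ref{sec:rates} treats the rates, and section~\ref{sec:pairs} treats invariant pairs. Section~\ref{sec:concl} lists some open questions.

\section{Descent along an inexact correction}\label{sec:descent}

The following lemma relates Definition~\ref{def:corr} to the usual correction equation.

\begin{lemma}\label{lem:corr}
Let $\|x\|=1$ and $r=T(\mu)x\ne0$.
\begin{enumerate}
\item[(i)] A $0$-correction exists. If $T(\mu)$ is nonsingular, there is one with $t\in\spn\{x,T(\mu)^{-1}T'(\mu)x\}$.
\item[(ii)] Let $\Phi=\varphi\otimes I$, $\ell=\varphi(\mu)^H\varphi'(\mu)/\|\varphi(\mu)\|^2$, $u=T'(\mu)x-\ell r$ and $y\in\C^n$. If
\begin{equation}\label{jdeq}
s\perp x,\qquad \|(I-uy^H)(T(\mu)s+r)\|\le\eta\|r\|,
\end{equation}
then $\delta=-y^H(T(\mu)s+r)$ and $t=s-\delta\ell x$ form an $\eta$-correction.
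\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition $v^Hq=0$ fails for $(\delta,t)=(0,x)$, so it defines an $n$-dimensional subspace of $\C^{n+1}$. On this subspace the linear map $(\delta,t)\mapsto p\in\C^n$ is either surjective or has a nontrivial kernel. Hence some $(\delta,t)\neq0$ in it has $p=-r$ or $p=0$, and \eqref{corr} holds with $\eta=0$. If $T(\mu)$ is nonsingular, take $\delta=1$ and $t=\alpha x-T(\mu)^{-1}T'(\mu)x$. Then $p=\alpha r$, and exactly one $\alpha$ gives $v^Hq=0$.

(ii) We have $v^Hq=\|\varphi(\mu)\|^2(x^Ht+\delta\ell)=0$ and $p=T(\mu)s+\delta u$. Thus \eqref{jdeq} states that $\|p+r\|\le\eta\|r\|$. It follows that $p\ne0$ and $\sin\angle(p,r)\le\eta$, which is \eqref{corr}.
\end{proof}

If $T(\lambda)=A-\lambda I$, $\varphi=1$, $\mu=x^HAx$ and $y=u=-x$, then \eqref{jdeq} is the classical stopping test $\|(I-xx^H)(A-\mu I)s+r\|\le\eta\|r\|$. In general, $v^Hq=0$ is the linearization of a normalization of the kind used in \cite{Kressner,Eff}. When the correction equation is inconsistent, a null vector of its operator serves as the correction.

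Our constants will depend on the problem through one number $L$.

\begin{definition}\label{def:adm}
Let $L\ge1$. A point $\mu$ is \emph{$L$-admissible} if the following hold.
\begin{enumerate}
\item[(a)] The disc $|\lambda-\mu|\le1/L$ lies in $\D$, and on it $T$, $\Phi$ and their first three derivatives have norm at most $L$.
\item[(b)] For all unit vectors $x$ and all $(\delta,t)$, we have $\|\Phi(\mu)x\|\ge1/L$ and $|\delta|+\|t\|\le L(\|p\|+\|q\|)$.
\end{enumerate}
\end{definition}

By \eqref{rank} and continuity, for each compact subset of $\D$ there is an $L$ for which all its points are $L$-admissible. No bound on the inverse of $T$ or of a Newton Jacobian is involved.

\begin{theorem}\label{thm:descent}
For each $L\ge1$ there is $c=c(L)\in(0,1)$ with the following property. Let $\mu$ be $L$-admissible, let $(\delta,t)$ be a normalized $\eta$-correction of $(\mu,x)$, and put $\theta=|\delta|/\|r\|$. Then
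\begin{equation}\label{theta}
|\delta|+\|t\|\le2L^2,\qquad \theta\le\frac{2L^3}{\beta(\mu,x)}.
\end{equation}
Whenever
\begin{equation}\label{sigma}
0<\sigma\le\sigma_*:=c\min\bigl\{\sqrt{1-\eta^2},\,1/\theta\bigr\},
\end{equation}
at least one of $h=\sigma e^{\pm\mathrm{i}\pi/4}$ gives $\mu+h\delta\in\D$, $x+ht\ne0$ and
\[
\beta(\mu+h\delta,x+ht)^2\le(1-\sigma^2/4)\,\beta(\mu,x)^2.
\]
\end{theorem}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ depend only on $L$. By \eqref{normal}, $\|p\|\le\|r\|\le L$ and $\|q\|\le\|v\|\le L$. Definition~\ref{def:adm}(b) gives the first bound in \eqref{theta}, and the second follows from $\|r\|\ge\beta(\mu,x)/L$.

Let $|h|=\sigma\le1/(2L^3)$, so that $|h\delta|\le1/L$. By Taylor's theorem,
\[
T(\mu+h\delta)(x+ht)=r+hp+h^2\delta\Bigl(T'(\mu)t+\frac{\delta}{2}T''(\mu)x\Bigr)+O(|\delta|\sigma^3),
\]
and the same formula holds for $\Phi$ with $v,q$ in place of $r,p$. Divide these two vectors by $\|r\|$ and $\|v\|$, respectively, and call the results $R(h)$ and $Q(h)$. Since $|\delta|/\|v\|\le L^2\theta$, we obtain
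\[
R(h)=\hat r+h\hat p+h^2a+O(\theta\sigma^3),\qquad
Q(h)=\hat v+h\hat q+h^2b+O(\theta\sigma^3),
\]
where $a$ and $b$ do not depend on $h$ and have norm at most $C\theta$. With $\gamma=\sqrt{1-\eta^2}$, relations \eqref{corr} and \eqref{normal} give
\[
\|\hat r\|=\|\hat v\|=1,\qquad \|\hat p\|^2+\|\hat q\|^2=1,\qquad
\hat v^H\hat q=0,\qquad \hat r^H\hat p\le-\gamma\|\hat p\|.
\]
Consequently,
\begin{equation}\label{expand}
\begin{split}
\|R(h)\|^2-\|Q(h)\|^2={}&2(\re h)\,\hat r^H\hat p+\sigma^2\bigl(\|\hat p\|^2-\|\hat q\|^2\bigr)\\
&+2\re\bigl(h^2(\hat r^Ha-\hat v^Hb)\bigr)+O(\theta\sigma^3+\theta^2\sigma^4).
\end{split}
\end{equation}

Now let $h=\sigma e^{\pm\mathrm{i}\pi/4}$. Then $h^2=\pm\mathrm{i}\sigma^2$, so we can fix the sign in such a way that the third term on the right of \eqref{expand} is nonpositive. For either sign, $2\re h=\sqrt2\,\sigma$. If $\sigma\le\gamma/\sqrt2$, the first term is therefore at most
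\[
-\sqrt2\,\gamma\sigma\|\hat p\|\le-2\sigma^2\|\hat p\|\le-2\sigma^2\|\hat p\|^2 .
\]
The sum of the first two terms is then at most $-\sigma^2(\|\hat p\|^2+\|\hat q\|^2)=-\sigma^2$, and
\begin{equation}\label{key}
\|R(h)\|^2-\|Q(h)\|^2\le-\sigma^2\bigl(1-C(\theta\sigma+\theta^2\sigma^2)\bigr).
\end{equation}

Under \eqref{sigma} we have $\sigma\le c\gamma\le c$ and $\theta\sigma\le c$. Choose $c$ so small that the restrictions on $\sigma$ made above hold, the right-hand side of \eqref{key} is at most $-\sigma^2/2$, and $\|Q(h)\|\le1+\sigma+C\theta\sigma^2\le\sqrt2$. Then $Q(h)\neq0$, so $x+ht\ne0$, and
\[
\frac{\beta(\mu+h\delta,x+ht)^2}{\beta(\mu,x)^2}
=\frac{\|R(h)\|^2}{\|Q(h)\|^2}\le1-\frac{\sigma^2}{2\|Q(h)\|^2}\le1-\frac{\sigma^2}4 .\qedhere
\]
\end{proof}

It follows that step 3 of Algorithm~\ref{alg:jd} stops at some $\sigma>\sigma_*/2$. If $\mu_k$ is $L$-admissible and $\theta_k$ is the value of $\theta$ at step $k$, we thus have
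\begin{equation}\label{onestep}
\beta_{k+1}^2\le\Bigl(1-\frac{c^2}{16}\min\{1-\eta^2,\theta_k^{-2}\}\Bigr)\beta_k^2 .
\end{equation}
The algorithm does not need to know $L$ or $c$.

\begin{remark}
Two mechanisms are at work. If $\hat p$ is not small, the numerator of $\beta$ decreases, as in any damped Newton method. If $\hat p$ is small, which is when damped Newton methods stall, then $\|\hat q\|\approx1$ and the denominator increases. The only competing term of the same order is proportional to $h^2$, and it has opposite signs on the two rays.
\end{remark}

\begin{remark}
Suppose that $(\mu_k,x_k)$ is obtained from $\W_k$ by the minimal extraction and $\beta_k>0$. Then every $\eta$-correction has $t\notin\W_k$, since otherwise Theorem~\ref{thm:descent} would contradict minimality. The stagnation studied in \cite{WP} is therefore impossible with this extraction.
\end{remark}

\section{Global convergence}\label{sec:global}

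By Lemma~\ref{lem:corr} and Theorem~\ref{thm:descent}, every step of Algorithm~\ref{alg:jd} can be carried out. If some $\beta_k$ vanishes, an exact eigenpair has been found, so we assume from now on that all $\beta_k$ are positive. They then decrease strictly.

\begin{theorem}\label{thm:global}
For every starting pair and all choices made in Algorithm~\ref{alg:jd}, the following hold.
\begin{enumerate}
\item[(i)] If $\mu_0,\ldots,\mu_{k-1}$ are $L$-admissible, then
\begin{equation}\label{rate}
\beta_k\le\frac{C(L)}{\sqrt{(1-\eta^2)k}}.
\end{equation}
\item[(ii)] If $(\mu_k)$ has an accumulation point in $\D$, then $\beta_k\to0$, and every accumulation point of $(\mu_k,x_k)$ in $\D\times\C^n$ is an eigenpair of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu_j$ be $L$-admissible. By \eqref{theta}, $\theta_j^{-2}\ge\beta_j^2/(4L^6)$, and the latter number is at most one because $\beta_j\le L^2$. The minimum of two numbers in $[0,1]$ is at least their product, so \eqref{onestep} gives
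\[
\beta_{j+1}^2\le(1-\omega\beta_j^2)\beta_j^2,\qquad \omega=\frac{c^2(1-\eta^2)}{64L^6}.
\]
Hence $\beta_{j+1}^{-2}\ge\beta_j^{-2}+\omega$, and summation proves (i). Under the hypothesis of (ii), infinitely many $\mu_j$ are $L$-admissible for one $L$. Since $\beta_j^{-2}$ increases at all the other steps too, it tends to infinity. The last assertion follows from the continuity of $\beta$.
\end{proof}

The method can thus fail only if $\mu_k$ leaves every compact subset of $\D$. For matrix polynomials we remove this possibility by working on the Riemann sphere. Let $d\ge1$ and
\begin{equation}\label{pep}
T(\lambda)=\sum_{i=0}^d\lambda^iA_i,\qquad \Phi=\varphi_d\otimes I,\qquad
\varphi_d(\lambda)=(1,\lambda,\ldots,\lambda^d)^T,\qquad \D=\C.
\end{equation}
The pair $(1/\mu,x)$ has the same backward error for the reversed polynomial $\sum_i\lambda^iA_{d-i}$ as $(\mu,x)$ has for $T$. Whenever $|\mu_k|>1$, we carry out the step for the reversed polynomial at $1/\mu_k$. The value $\mu_k=\infty$ is allowed and, as usual, $(\infty,x)$ is an eigenpair if $A_dx=0$.

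\begin{theorem}\label{thm:pep}
For every matrix polynomial \eqref{pep}, every starting pair and every $\eta<1$, the bound \eqref{main} holds with a constant $C_d$ that depends only on $d$. Every accumulation point of $(\mu_k,x_k)$ in $(\C\cup\{\infty\})\times\C^n$ is an eigenpair.
\end{theorem}

\begin{proof}
The algorithm is unchanged when $T$ is multiplied by a positive constant, so let $\|\A\|=1$. Each step is taken at a point $|\mu|\le1$, for a polynomial whose block row of coefficients has norm one. Since $T=\A\Phi$, Definition~\ref{def:adm}(a) holds with an $L$ that depends only on $d$. Moreover, $\|\Phi(\mu)x\|\ge1$, and the first two blocks of $q$ are $t$ and $\mu t+\delta x$. Thus $\|t\|\le\|q\|$ and $|\delta|\le2\|q\|$, which gives (b) for $L\ge3$. The proof of Theorem~\ref{thm:global} now applies, because $\beta$ is continuous on the Riemann sphere.
\end{proof}

Theorem~\ref{thm:pep} does not say which eigenvalue is found. The next result applies to every analytic $T$ and confines the limits to a prescribed region.

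\begin{theorem}\label{thm:region}
Let $\D$ be bounded with closure in $\Omega$, and suppose that
\begin{equation}\label{barrier}
\beta_0<\beta_{\partial}:=\min\{\beta(\lambda,x):\lambda\in\partial\D,\ \|x\|=1\}.
\end{equation}
Then the $\mu_k$ stay in a compact subset of $\D$, and \eqref{rate} holds for all $k\ge1$. The set $\Lambda$ of eigenvalues in $\D$ is finite and nonempty. If $\nu$ is their largest ascent, then there are $\lambda_k\in\Lambda$ and a constant $C$ independent of $k$ such that
\begin{equation}\label{forward}
|\mu_k-\lambda_k|+\dist\bigl(x_k,\ker T(\lambda_k)\bigr)\le C\beta_k^{1/\nu}.
\end{equation}
\end{theorem}

\begin{proof}
The set $K=\{\lambda\in\overline{\D}:\min_{\|x\|=1}\beta(\lambda,x)\le\beta_0\}$ is compact, contains all $\mu_k$, and does not meet $\partial\D$. Theorem~\ref{thm:global} gives \eqref{rate} and $\Lambda\ne\emptyset$. The function $\det T$ has no zero on $\partial\D$, so $\Lambda$ is finite.

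Let $\lambda_k\in\Lambda$ be closest to $\mu_k$. On $K\setminus\Lambda$ we have $\|T(\mu)^{-1}\|\le C\dist(\mu,\Lambda)^{-\nu}$. If $\mu_k\notin\Lambda$, then $1\le\|T(\mu_k)^{-1}\|\|T(\mu_k)x_k\|$. In all cases, therefore, $|\mu_k-\lambda_k|^\nu\le C\beta_k$. It follows that
\[
\|T(\lambda_k)x_k\|\le\|T(\mu_k)x_k\|+C|\mu_k-\lambda_k|\le C\beta_k^{1/\nu}.
\]
Finally, $\dist(x,\ker T(\lambda))\le C\|T(\lambda)x\|$ for each of the finitely many $\lambda\in\Lambda$.
\end{proof}

\begin{remark}
Suppose that $\Lambda=\{\lambda_*\}$, that $\ker T(\lambda_*)$ is spanned by a unit vector $x_*$, and that $\Phi=\varphi\otimes I$. Then \eqref{forward} shows that $\mu_k\to\lambda_*$ and $\sin\angle(x_*,\W_k)\to0$. Moreover, let $\varepsilon$ be the deviation of $x_*$ from an initial subspace $\W_0$. Evaluating $\beta$ at $\lambda_*$ and the projection of $x_*$ onto $\W_0$ shows that the minimal extraction from $\W_0$ satisfies \eqref{barrier} as soon as
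\[
\frac{\varepsilon}{\sqrt{1-\varepsilon^2}}\,\frac{\|T(\lambda_*)\|}{\|\varphi(\lambda_*)\|}<\beta_\partial .
\]
The hypothesis $\varepsilon\to0$ of \cite{JZ} is thus replaced by one inequality for one subspace.
\end{remark}

\begin{remark}
For $\varphi(\lambda)=(1,\alpha(\lambda-\mu_0))^T$ with $\alpha>0$ small enough, \eqref{barrier} follows from $\|T(\mu_0)x_0\|<\min_{\lambda\in\partial\D}\sigma_{\min}(T(\lambda))$. This is the familiar pseudospectral criterion for $\D$ to contain an eigenvalue \cite{BH}. Theorem~\ref{thm:region} says that every pair that certifies an eigenvalue in this way is also a valid starting pair.
\end{remark}

For a nonlinear problem, the plain residual norm cannot in general take the place of $\beta$.

\begin{example}
Let $T(\lambda)=\left(\begin{smallmatrix}1&\lambda^2\\ \lambda^2&1\end{smallmatrix}\right)$ and $(\mu,x)=(0,e_1)$. The choice $\Phi=I$ violates \eqref{rank} at this pair. We have $r=e_1$ and $p=t\perp e_1$, so \eqref{corr} forces $t=0$. Since $\|T(\lambda)e_1\|^2=1+|\lambda|^4$, minimizing the residual norm returns $(0,e_1)$ forever. In contrast, the squared backward error $(1+|\lambda|^4)/(1+|\lambda|^2+|\lambda|^4)$ is less than one for every $\lambda\ne0$, and Theorem~\ref{thm:pep} applies.
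\end{example}

\section{Linear and superlinear convergence}\label{sec:rates}

By \eqref{onestep}, the convergence is linear whenever $\theta_k$ stays bounded. For the standard eigenvalue problem this gives an explicit factor that is valid from the first step and involves no eigenvalue gap.

\begin{theorem}\label{thm:linear}
Let $T(\lambda)=A-\lambda I$, $\Phi=I$, $\D=\C$ and $\beta_0\le\|A\|$, as is the case if $\mu_0=x_0^HAx_0$. Put $\kappa=\|Z\|\|Z^{-1}\|$ if $Z^{-1}AZ$ is diagonal, and $\kappa=\infty$ if $A$ is defective. Then, for all $k\ge0$,
\begin{equation}\label{explicit}
\beta_{k+1}^2\le\Bigl(1-\frac1{288}\min\Bigl\{1-\eta^2,\
\max\Bigl\{\frac{\beta_k^2}{\|A\|^2},\frac1{\kappa^4}\Bigr\}\Bigr\}\Bigr)\beta_k^2 .
\end{equation}
\end{theorem}

\begin{proof}
We drop the index $k$ and use the notation of the proof of Theorem~\ref{thm:descent}. Here $\hat q=t\perp x$, $\|r\|=\beta$ and $p=(A-\mu I)t-\delta x$. The expansions are exact:
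\[
R(h)=\hat r+h\hat p-h^2\frac{\delta}{\beta}\,t,\qquad Q(h)=x+ht .
\]
The remainder in \eqref{expand} is at most $2\theta\sigma^3\|\hat p\|\|t\|+\theta^2\sigma^4\|t\|^2$, so \eqref{key} holds with $C=1$. Also $\|Q(h)\|^2\le2$ for $\sigma\le1$. Hence \eqref{test} holds for all $\sigma\le\min\{\gamma/\sqrt2,1/(3\theta)\}$, and
\begin{equation}\label{explicit1}
\beta_{k+1}^2\le\Bigl(1-\min\Bigl\{\frac{1-\eta^2}{32},\frac1{144\,\theta^2}\Bigr\}\Bigr)\beta_k^2.
\end{equation}

We bound $\theta$ in two ways. First, $t\perp x$ gives $\delta=x^HAt-x^Hp$. Since $\|t\|^2+\|\hat p\|^2=1$, we get $|\delta|\le\|A\|\|t\|+\beta\|\hat p\|\le\sqrt2\|A\|$, that is, $\theta^2\le2\|A\|^2/\beta^2$.

Second, let $A$ be diagonalizable, scale $Z$ so that $\|Z\|=1$, and let a tilde denote multiplication of a vector by $Z^{-1}$. Then $\|\tilde x\|\ge1$ and $\delta\tilde x=M\tilde t-\tilde p$, where $M=Z^{-1}(A-\mu I)Z$ is diagonal. In particular, $\|M^H\tilde x\|=\|M\tilde x\|=\|\tilde r\|$. Taking the inner product with $\tilde x$ gives
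\[
|\delta|\,\|\tilde x\|^2\le\|\tilde r\|\|\tilde t\|+\|\tilde x\|\|\tilde p\| .
\]
Thus $\theta\le\kappa^2\|t\|+\kappa\|\hat p\|$, and $\theta^2\le2\kappa^4$. Inserting the two bounds into \eqref{explicit1} proves \eqref{explicit}.
\end{proof}

For a normal matrix of any size, the method therefore reduces the residual norm by a factor $\tau$ within $O((1-\eta^2)^{-1}\log(1/\tau))$ steps. The next example shows that the Ritz value must be safeguarded and that the powers in \eqref{explicit} are sharp.

\begin{example}\label{ex:sharp}
For $0<\rho<1$, let
\[
A=\begin{pmatrix}0&0&1\\ \rho&0&0\\ 0&\sqrt\rho&0\end{pmatrix},\qquad (\mu_0,x_0)=(0,e_1).
\]
Then $\|A\|=1$ and $\beta_0=\rho$. The matrix $\diag(1,\sqrt\rho,\sqrt\rho)$ transforms $A$ into $\sqrt\rho$ times a cyclic permutation. So the eigenvalues are simple, they have modulus $\sqrt\rho$, and we may take $\kappa=\rho^{-1/2}$.

Since $A^{-1}e_1=e_3$, the exact expansion of $\spn\{e_1\}$ is $\W_1=\spn\{e_1,e_3\}$. The projected matrix is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The only Ritz value is $0$, and the Ritz vector and the refined Ritz vector both equal $e_1$. Without the safeguard, both methods of \cite{JZ} therefore return $(0,e_1)$ forever, even if they are never restarted.

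For a unit vector $w=\xi e_1+\zeta e_3$ we have
\[
\min_\lambda\|(A-\lambda I)w\|^2=\|Aw\|^2-|w^HAw|^2=\rho^2(1-|\zeta|^2)+|\zeta|^4 .
\]
The best pair in $\W_1$ thus has $\beta_1^2=(1-\rho^2/4)\beta_0^2$. As $\rho^2=\beta_0^2/\|A\|^2=\kappa^{-4}$, neither of the two terms of the maximum in \eqref{explicit} can be improved by more than a constant factor.
\end{example}

We return to NEP~\eqref{nep}. At a multiple semisimple eigenvalue the Newton Jacobian is singular, but the convergence is still linear for every $\eta<1$.

\begin{theorem}\label{thm:semi}
Under the hypotheses of Theorem~\ref{thm:region}, suppose that all eigenvalues in $\D$ are semisimple. Then there is $c_1>0$, depending only on $T$, $\Phi$, $\D$ and $\beta_0$, such that
\[
\beta_{k+1}^2\le\bigl(1-c_1(1-\eta^2)\bigr)\beta_k^2\qquad\text{for all }k\ge0.
\]
\end{theorem}

\begin{proof}
By \eqref{onestep} it suffices to bound $\theta_k$, and by \eqref{theta} we need only consider small $\beta_k$. Drop the index $k$. By \eqref{forward} with $\nu=1$, there is $\lambda\in\Lambda$ with $|\mu-\lambda|\le C\|r\|$ and $\|T(\lambda)x\|\le C\|r\|$. Write $T(z)^{-1}=(z-\lambda)^{-1}B+H(z)$ with $H$ analytic near $\lambda$. Comparing coefficients in $T(z)^{-1}T(z)=I$ gives
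\[
BT(\lambda)=0,\qquad BT'(\lambda)=I-H(\lambda)T(\lambda).
\]
Hence $\|BT(\mu)\|\le C\|r\|$ and $\|BT'(\mu)x-x\|\le C\|r\|\le\frac12$. From $\delta BT'(\mu)x=Bp-BT(\mu)t$ we obtain
\[
\tfrac12|\delta|\le C\|p\|+C\|r\|\|t\|\le C\|r\|,
\]
where the last step uses \eqref{normal} and \eqref{theta}. Thus $\theta\le C$.
\end{proof}

At a defective eigenvalue, Newton's method typically converges only linearly, and the accelerated variants in \cite{SX2} use the length of the Jordan chain. We now show that a larger expansion restores superlinear convergence for any Jordan structure, and that only an upper bound on the ascent is needed. Assume that $T(\mu_k)$ is nonsingular; otherwise $\mu_k$ is already an eigenvalue. Define
\begin{equation}\label{taylor}
w_0=x_k,\qquad w_j=-T(\mu_k)^{-1}\sum_{i=1}^{j}\frac{T^{(i)}(\mu_k)}{i!}\,w_{j-i},\quad j=1,\ldots,m .
\end{equation}
These vectors are the Taylor coefficients of $T(z)^{-1}T(\mu_k)x_k$ at $z=\mu_k$, and one factorization gives them all. Such expansions are familiar from the infinite Arnoldi method \cite{JMM} and from interpolatory subspace methods \cite{AMV}. By Lemma~\ref{lem:corr}(i), $\spn\{w_0,w_1\}$ contains the vector $t$ of a $0$-correction. The method in the next theorem is therefore an instance of Algorithm~\ref{alg:jd}.

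\begin{theorem}\label{thm:super}
Under the hypotheses of Theorem~\ref{thm:region}, let $m\ge\nu$, let $\W_{k+1}$ contain $w_0,\ldots,w_m$, and use the minimal extraction. Then $\beta_k\to0$ and
\[
\beta_{k+1}\le C\beta_k^{(m+1)/\nu}
\]
with $C$ independent of $k$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:region} gives $\beta_k\to0$, and it suffices to prove the estimate for small $\beta_k$. Drop the index $k$. By \eqref{forward}, $\Delta=|\mu-\lambda|>0$ is then small for some $\lambda\in\Lambda$. On a fixed closed disc about $\lambda$ that lies in $\D$ and contains no other eigenvalue, we have
\[
F(z):=T(z)^{-1}r=\sum_{i=1}^{\nu}\frac{g_i}{(z-\lambda)^i}+F_0(z),\qquad
\|g_i\|\le C\|r\|,\quad\|F_0(z)\|\le C\|r\|,
\]
with $F_0$ analytic. Since $F(\mu)=x$ is a unit vector, there is an $i$ with $\|g_i\|\ge\Delta^i/(2\nu)$. In particular, $\Delta^i\le C\|r\|$.

Put $s=\Delta^{(m+1)/\nu}\le\Delta$. By Cauchy's estimate for the Laurent coefficient $g_i$, there is a point $\zeta$ with $|\zeta-\lambda|=s$ and
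\begin{equation}\label{large}
\|F(\zeta)\|\ge\frac{\|g_i\|}{s^i}\ge\frac1{2\nu}(\Delta^i)^{1-(m+1)/\nu}\ge C^{-1}\|r\|^{1-(m+1)/\nu}.
\end{equation}
The function $G(z)=(z-\lambda)^\nu F(z)$ is analytic on the disc and bounded there by $C\|r\|$. Let $G_m$ be its Taylor polynomial of degree $m$ at $\mu$. The coefficients of $G_m$ are linear combinations of $w_0,\ldots,w_m$, so $y=(\zeta-\lambda)^{-\nu}G_m(\zeta)$ lies in $\W_{k+1}$. Since $|\zeta-\mu|\le2\Delta$,
\[
\|y-F(\zeta)\|\le C\|r\|\Delta^{m+1}s^{-\nu}=C\|r\|.
\]
As $T(\zeta)F(\zeta)=r$, this gives $\|T(\zeta)y\|\le C\|r\|$. For small $\|r\|$ it also gives $\|y\|\ge\frac12\|F(\zeta)\|$. By \eqref{large}, $\beta_{k+1}\le\beta(\zeta,y)\le C\|r\|^{(m+1)/\nu}$.
\end{proof}

For $m=\nu=1$, the theorem says that the exact Jacobi--Davidson method with the minimal extraction converges from every pair satisfying \eqref{barrier} and is ultimately quadratic. At defective eigenvalues, $m=2\nu-1$ gives quadratic convergence.

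\section{Convergence to an invariant pair}\label{sec:pairs}

We now compute several eigenvalues of the matrix polynomial \eqref{pep}. We assume that $A_d$ is nonsingular, which a M\"obius transformation achieves for every regular polynomial. A pair $(X,S)\in\C^{n\times j}\times\C^{j\times j}$ is \emph{invariant} if $\sum_iA_iXS^i=0$. It is \emph{minimal} if the matrix with block rows $X,XS,\ldots,XS^l$ has full column rank for some $l$ \cite{Kressner}.

Following the idea of Effenberger \cite{Eff}, we add one column at a time, subject to an orthogonality condition on this block matrix. The difficulty is that the resulting deflated problem can violate \eqref{rank}. We overcome it by splitting off a constant subspace.

For $z\in\C^{n(d+1)}$ with blocks $z_0,\ldots,z_d$, let $E_0z$ and $E_1z$ be the vectors obtained by deleting $z_0$ and $z_d$, respectively. Put $E(\lambda)=E_0-\lambda E_1$ and $E(\infty)=E_1$. All these matrices have full row rank $nd$. Fix an order $J\le nd$ and a tolerance $\tau>0$ with
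\begin{equation}\label{tol}
\sqrt J\,\tau<\sigma_{\min}(A_d).
\end{equation}
After $j<J$ stages we will have a matrix $V$ with $j$ orthonormal columns and an upper triangular $S$ such that
\begin{equation}\label{schur}
E_0V=E_1VS,\qquad \|\A Ve_i\|\le\tau,\quad i=1,\ldots,j .
\end{equation}
For $j=0$ both matrices are empty. Let $\mathcal Z=\range(V)^\perp$, let $P$ be the orthogonal projector onto $\mathcal U=\range(E_1V)^\perp$, and define the pencil
\[
\widehat E(\lambda)=PE(\lambda)|_{\mathcal Z}:\mathcal Z\to\mathcal U .
\]

\begin{lemma}\label{lem:defl}
Assume \eqref{tol} and \eqref{schur}.
\begin{enumerate}
\item[(i)] If a matrix $U$ has at most $J$ orthonormal columns and $\|\A Ue_i\|\le\tau$ for all $i$, then $E_1U$ has full column rank.
\item[(ii)] There are a subspace $\K\subseteq\mathcal Z$ with $n':=n-\dim\K\ge1$, integers $d_1,\ldots,d_{n'}\ge1$, and a matrix $\Gamma$ of full column rank with range in $\mathcal Z\cap\K^\perp$, such that
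\begin{equation}\label{kernel}
\ker\widehat E(\lambda)=\K\oplus\range\Psi(\lambda),\qquad
\Psi(\lambda)=\Gamma\diag\bigl(\varphi_{d_1}(\lambda),\ldots,\varphi_{d_{n'}}(\lambda)\bigr).
\end{equation}
For $\lambda=\infty$, the matrix $\Psi(\lambda)$ is to be read as the value at $\xi=0$ of $\Psi^{\rm rev}(\xi)=\Psi(1/\xi)\diag(\xi^{d_i})$.
\item[(iii)] $\A$ is injective on $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise some unit vector $z\in\range(U)$ has $E_1z=0$, so only its last block is nonzero. Then $\sigma_{\min}(A_d)\le\|\A z\|\le\|\A U\|_F\le\sqrt J\tau$, which contradicts \eqref{tol}.

(ii) By (i), $\dim\mathcal U=nd-j>0$, and $\dim\mathcal Z=\dim\mathcal U+n$. By \eqref{schur}, $PE(\lambda)V=0$. Hence $\widehat E(\lambda)$ is surjective for all $\lambda\in\C\cup\{\infty\}$. Its Kronecker canonical form \cite[Chapter XII]{Gant} therefore consists only of right singular blocks, of sizes $d_i\times(d_i+1)$ with $d_i\ge0$. There are $n$ of them, and $\sum_id_i=nd-j>0$. The kernel of such a block is spanned by $\varphi_{d_i}(\lambda)$.

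In the basis of $\mathcal Z$ that realizes this form, let $\K$ be the span of the basis vectors belonging to the blocks with $d_i=0$. It lies in every $\ker\widehat E(\lambda)$. Let the columns of $\Gamma$ be the projections of the remaining basis vectors onto $\K^\perp$. They are linearly independent, and \eqref{kernel} follows.

(iii) If $z\in\K$ is a unit vector, then $PE_1z=0$, so $E_1(V,z)$ is rank deficient. By (i), $\|\A z\|>\tau$.
\end{proof}

By (iii), the orthogonal complement of $\A\K$ has dimension $n'$. The deflated problem in Algorithm~\ref{alg:defl} is therefore square.

\begin{algorithm}[ht]
\caption{One stage of the deflated method}\label{alg:defl}
\begin{enumerate}
\item Form $\K$ and $\Psi$ as in \eqref{kernel}, and an orthonormal basis $Y$ of $(\A\K)^\perp$.
\item Apply Algorithm~\ref{alg:jd} with $\D=\C$ to $Y^H\A\Psi(\lambda)$, taking $\Phi=\Psi$ and any starting pair, until a pair $(\mu,x)$ has $\beta\le\tau$. Whenever $|\mu_k|>1$, take the step with $\Psi^{\rm rev}$ in place of $\Psi$, at the value $1/\mu_k$ and the normalized vector $\diag(\mu_k^{d_i})x_k$.
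\item Choose $z\in\Psi(\mu)x+\K$ with $\A z\perp\A\K$, and append $z/\|z\|$ to $V$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:pairs}
Assume \eqref{tol}. For arbitrary starting pairs and every $\eta<1$, each of the first $J$ stages of Algorithm~\ref{alg:defl} terminates. The final $V$ has block rows $X,XS,\ldots,XS^d$, where $S\in\C^{J\times J}$ is upper triangular, and $(X,S)$ is an exact minimal invariant pair of a polynomial $\widetilde T(\lambda)=\sum_i\lambda^i\widetilde A_i$ with
\begin{equation}\label{backward}
\|\widetilde\A-\A\|_F\le\sqrt J\,\tau .
\end{equation}
The eigenvalues of $S$ are eigenvalues of $\widetilde T$, counted with algebraic multiplicity. For $J=nd$ they form its whole spectrum.
\end{theorem}

\begin{proof}
Assume \eqref{schur} for some $j<J$. If $\Psi(\mu)t+\delta\Psi'(\mu)x=0$, then $\varphi_{d_i}(\mu)t_i+\delta\varphi_{d_i}'(\mu)x_i=0$ for every $i$. Since $d_i\ge1$, the first two entries give $t_i=0$ and $\delta x_i=0$. Thus \eqref{rank} holds for $\Psi$, and in the same way for $\Psi^{\rm rev}$. For some $L$, all points of the closed unit disc are then $L$-admissible for both problems. The change of variable in step 2 preserves the direction of $\Psi(\mu)x$ and hence $\beta$. So \eqref{rate} holds, and step 2 terminates.

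In step 3 we have $Y^H\A z=Y^H\A\Psi(\mu)x$ and $\Psi(\mu)x\perp\K$. Therefore
\[
\|\A z\|=\|Y^H\A\Psi(\mu)x\|\le\tau\|\Psi(\mu)x\|\le\tau\|z\|.
\]
Normalize $z$. By Lemma~\ref{lem:defl}(i), $E_1(V,z)$ has full column rank, so $\widehat E(\infty)z\ne0$. Since $\widehat E(\mu)z=0$, the value $\mu$ is finite, and $E_0z=\mu E_1z+E_1Vs$ for some $s\in\C^j$. Hence \eqref{schur} holds for $(V,z)$ and $\left(\begin{smallmatrix}S&s\\0&\mu\end{smallmatrix}\right)$. By induction it holds for $j=J$.

The identity $E_0V=E_1VS$ says that each block row of $V$ is the preceding one times $S$. Put $\widetilde\A=\A(I-VV^H)$. Then $\widetilde\A V=0$ and $V$ has full column rank, so $(X,S)$ is a minimal invariant pair of $\widetilde T$. Moreover, $\|\widetilde\A-\A\|_F=\|\A V\|_F\le\sqrt J\tau$. By \eqref{tol}, $\widetilde A_d$ is nonsingular. The block companion matrix $\widetilde M$ of $\widetilde A_d^{-1}\widetilde T$ satisfies $\widetilde ME_1V=E_0V=E_1VS$, and $E_1V$ has full column rank. This proves the assertions about the eigenvalues.
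\end{proof}

\begin{remark}
Theorem~\ref{thm:pairs} allows multiple and defective eigenvalues, linearly dependent eigenvectors and $J>n$. All blocks of the columns of $V$ lie in $\range(X)$, so the pencil $E$ is left unchanged on vectors whose blocks are orthogonal to $\range(X)$. Step 1 thus requires the Kronecker form only of a pencil with at most $(d+1)j$ columns.

For $d=1$ one can take $\Psi=\varphi_1\otimes X_\perp$, where $X_\perp$ is an orthonormal basis of $\range(X)^\perp$. The deflated problem is then $Y^H(A_0+\lambda A_1)X_\perp$, a deflation of the type used in the JDQZ method \cite{FSV}. Theorem~\ref{thm:pep} applies to it and bounds the total number of steps by $O(J\|\A\|^2(1-\eta^2)^{-1}\tau^{-2})$, with an absolute constant. For $d\ge2$, our bound for each stage also depends on $\Psi$.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

We have shown that the Jacobi--Davidson expansion always contains a better approximation than the current one, by a margin that does not depend on the dimension or on the conditioning of the correction equation. Ritz values can miss this approximation, as Example~\ref{ex:sharp} shows, but a search along two complex rays finds it. With this safeguard, the inexact and restarted method converges (i) from every starting pair for every matrix, pencil and matrix polynomial, and (ii) within a prescribed region for every analytic NEP, under the single condition \eqref{barrier}. Multiple and defective eigenvalues affect the rate but not the convergence.

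Several questions remain open. The one-step estimate \eqref{explicit} is sharp, but we do not know whether the exponent $1/2$ in \eqref{main} is attained over many steps by regular problems, or whether it improves without restarts. Our invariant pair theorem is restricted to matrix polynomials; for a general NEP one would have to maintain \eqref{barrier} after each deflation. Finally, we have not analyzed the cost of the inner solves or the effect of rounding errors, in particular on the rank decisions in Algorithm~\ref{alg:defl}.

\end{document}
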